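\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\title{A classification of superconformal quantum mechanics\\ on the exterior algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the superconformal algebras which act on the differential forms of a Riemannian manifold, respect the form degree and have the Hodge Laplacian as Hamiltonian. The supercharges may be arbitrary differential operators. Besides the known algebras of Riemannian, K\"ahler and hyper-K\"ahler cones there is exactly one family, $D(2,1;1/k)$ with $k$ a positive integer, and we determine the manifolds which carry it. We also prove that $D(2,1;\alpha)$ with $\alpha\neq0,-1$ cannot contain the exterior derivative, or any zeroth order deformation of it. Free particles and instantons serve as examples.
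\end{abstract}

\section{Introduction}\label{sec:intro}

The states of the supersymmetric sigma model in one dimension are the differential forms on its target $M$, and its Hamiltonian is half the Hodge Laplacian $\Delta$ \cite{Witten}. Deciding which symmetries the model can have is therefore a problem in Riemannian geometry. When $M$ is a cone the model is conformally invariant \cite{MS,GR} and its supersymmetries become part of a superconformal algebra. This happens for the instanton moduli space, which gives a light cone description of the $(2,0)$ theory \cite{ABS}, and for the K\"ahler and hyper-K\"ahler cones on which superconformal indices have been computed \cite{DSindex,DZ}.

The algebras in question were constructed on forms by Singleton \cite{Singleton}. He started from the exterior derivative and its conjugates by complex structures \cite{AGF,FKS}, and found the conditions under which these extend to $\fr{su}(1,1|1)$, $\fr{u}(1,1|2)$ and the real form $\fr{osp}(4^*|4)$ of $\fr{osp}(4|4)$. As the supercharges are fixed in advance, this does not say whether other algebras act on the same space. The main candidate is $D(2,1;\alpha)$, the general algebra with four supercharges, which is well understood in models with half as many fermions \cite{MS,DMRRS}. Whether it has an exterior algebra realisation is left open in section 2.1 of \cite{Singleton}. The usual method of looking for extra supersymmetry, which goes back to \cite{AGF}, assumes that the variation of the coordinates is linear in the fermions. We make no such assumption, and instead study how the algebra acts on functions. The key constraint is that all the supercharges must map functions into a single bundle of rank $m=\dim M$.

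Section \ref{sec:setup} sets up the problem and works out the algebraic consequences of the form degree. The classification is derived in section \ref{sec:class}, which ends with examples. The appendices contain a curvature computation and the generators of $D(2,1;1/k)$.

We call $M$ a \emph{cone} if it has a function $K$ with $\nabla\nabla K=g$ and $|\nabla K|^2=2K$. We call a superconformal algebra \emph{graded} if its supercharges are spanned by operators of definite form degree. Our results are the following.
\begin{itemize}
\item[(I)] If a graded superconformal algebra acts on $\Omega^*(M;\C)$ with $H=\frac12\Delta$, then $M$ is a cone. The complete list of such algebras is:
\begin{itemize}
\item[$\bullet$] $\fr{su}(1,1|1)$, which occurs on every cone;
\item[$\bullet$] $\fr{su}(1,1|2)$, which occurs if and only if the cone is K\"ahler;
\item[$\bullet$] $\fr{osp}(4^*|2)=D(2,1;1)$ and $\fr{osp}(4^*|4)$, each of which occurs if and only if the cone is hyper-K\"ahler;
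\item[$\bullet$] $D(2,1;1/k)$ for an integer $k\ge2$, which occurs if and only if the cone is flat and $TM$ has a parallel orthogonal action of $\fr{su}(2)$ of pure spin $k/2$.
\end{itemize}
\item[(II)] Let $H$ be any Hamiltonian with the principal symbol of $\frac12\Delta$, and suppose that one supercharge is $d+\Phi$ with $\Phi$ of order zero. Then the algebra is automatically graded, and it is $\fr{su}(1,1|1)$, $\fr{su}(1,1|2)$ or $\fr{osp}(4^*|4)$.
\end{itemize}
Here $\fr{su}(1,1|2)$ stands for $\fr{psu}(1,1|2)$ with unspecified central charges. We only count operators generated by the supercharges and $K$, so the outer $\fr{u}(1)$ in $\fr{u}(1,1|2)$ is left out.

The question about $D(2,1;\alpha)$ thus has two answers. For $\alpha\ne0,-1$ it is impossible if the algebra is to contain $d$. It is possible for a discrete set of $\alpha$ if the algebra need only respect the degree. The first answer agrees with the behaviour of the linear $(\mathbf2,\mathbf4,\mathbf2)$ multiplet \cite{KT}, but does not presuppose an off-shell multiplet. The existence of the first three entries of (I) follows from \cite{Singleton}, and the cases $k=1,2$ on flat space contain known free models \cite{FI}. The main new content is that the lists are exhaustive. There is no conflict with the $\fr{su}(1,1|4)$ of \cite{DS4}, which emerges only in a limit where a torus fibre of the target shrinks. We do not classify ungraded algebras, such as the $\fr{osp}(1|2)$ generated by $d+d^\dagger$, and we do not discuss boundary conditions at the tip of the cone.

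\section{Graded superconformal algebras}\label{sec:setup}

Let $M$ be a connected Riemannian manifold of dimension $m\geq 1$, not necessarily complete, and let $F$ be the operator which multiplies a form by its degree. All operators are differential operators on $\Omega^*(M;\C)$ with smooth coefficients, and $\dagger$ is the formal $L^2$ adjoint. In this section $H$ is only required to have the principal symbol of $\frac12\Delta$.

A superconformal structure consists of $N\ge1$ odd self-adjoint operators $Q_a$ and a real function $K$. We write $\cQ$ for the complex span of the $Q_a$ and set
\begin{equation}
D=[K,H],\qquad S_a=[Q_a,K],\qquad R_{ab}=\{Q_a,S_b\}+\delta_{ab}D,
\end{equation}
so that $D$ and $S_a$ differ from those of \cite{Singleton} by factors of $i$. The requirements are
\begin{equation}\label{eq:axioms}
\begin{gathered}
\{Q_a,Q_b\}=2\delta_{ab}H,\qquad [R_{ab},\cQ]\subset\cQ,\\
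[D,H]=-2H,\qquad [D,K]=2K,\qquad [D,Q_a]=-Q_a .
\end{gathered}
\end{equation}
The structure is graded if $[F,\cQ]\subset\cQ$.

A nonzero Hermitian symbol cannot square to zero, so $Q_a$ has order one. Hence $S_a$ has order zero and $R_{ab}$ has order at most one. The Jacobi identity gives
\[
[H,S_a]=-Q_a,\qquad [D,S_a]=S_a,\qquad \{S_a,S_b\}=-2\delta_{ab}K,
\]
and shows that $R_{ab}$ is antisymmetric and commutes with $H,D,K$. These operators therefore span a Lie superalgebra $\fr g$, in which the $R_{ab}$ span the complexified R-symmetry algebra $\fr r$. We name $\fr g$ by the real form that $\dagger$ selects.

An ideal of $\fr g$ with a nonzero odd part contains $H$, and so is all of $\fr g$. An ideal with no odd part is central. Thus $\fr g$ is simple modulo its centre. The simple real superalgebras whose even part is $\fr{so}(2,1)$ plus a compact R-symmetry, and whose odd part consists of $\fr{so}(2,1)$ doublets, are known \cite{Nahm,BMSV}. We need the list only for even $N\geq6$, where it reads
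\begin{equation}\label{eq:list}
\begin{array}{l|c|c}
\text{algebra} & \text{R-symmetry} & \text{real supercharges}\\ \hline
\fr{osp}(N|2) & \fr{so}(N) & \R^N\\
F(4) & \fr{so}(7) & \R^8\\
\fr{su}(1,1|n),\ n\ge3 & \fr{u}(n) & \C^n\\
\fr{osp}(4^*|2p),\ p\ge2 & \fr{su}(2)\oplus\fr{usp}(2p) & \mathbb H^p
\end{array}
\end{equation}
These algebras have nondegenerate Killing forms, only inner derivations and no nontrivial central extensions \cite{Kac,IK}. In these cases the centre of $\fr g$ is zero, and in a graded structure $\ad F=\ad F_0$ on $\fr g$ for a self-adjoint $F_0\in\fr r$.

\subsection{Consequences of the grading}\label{sec:grading}

Suppose that the structure is graded, and let $Q\in\cQ$ be nonzero and of degree $q>0$. Then $\{Q,Q^\dagger\}$ is a positive multiple of $H$, so $H$ has degree zero. Since $Q^2$ is a multiple of $H$ of degree $2q$, it vanishes. The symbol of $Q$ at a nonzero covector thus makes $\Lambda^*T^*M\otimes\C$ into an exact complex with a differential of degree $q$. Counting dimensions in each degree, we see that $1+t^q$ divides $(1+t)^m$. This forces $q=1$.

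It follows that $N=2n$, and that $\cQ$ is spanned by operators $Q_1,\dots,Q_n$ of degree one together with their adjoints, where
\[
\{Q_i,Q_j\}=0,\qquad \{Q_i,Q_j^\dagger\}=2\delta_{ij}H .
\]
From now on we use this complex basis and put $S_i=[Q_i,K]$. Then $\{S_i,S_j^\dagger\}=2\delta_{ij}K$ and
\begin{equation}\label{eq:TJ}
\{Q_i,S_j^\dagger\}=T_{ij}+\delta_{ij}D,\qquad
\{Q_j^\dagger,S_i\}=T_{ij}-\delta_{ij}D,\qquad
\{Q_i,S_j\}=J_{ij},
\end{equation}
with $T_{ij}^\dagger=T_{ji}$ and $J_{ij}=-J_{ji}$. The R-symmetry splits by degree as $\fr r=\fr r_{-2}\oplus\fr r_0\oplus\fr r_2$, the summands being spanned by $J_{ij}^\dagger$, $T_{ij}$ and $J_{ij}$. If $n=1$ the algebra is $\fr{su}(1,1|1)$.

Now take $X\in\fr r_2$. The commutator $[X,X^\dagger]$ lies in $\fr r$ and so has order at most one. The first order symbol of $X$ therefore commutes with its own adjoint. It is also nilpotent, because it raises the degree, and a normal nilpotent matrix is zero. We conclude that the ideal
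\begin{equation}\label{eq:ideal}
\fr i=\fr r_{-2}\oplus[\fr r_2,\fr r_{-2}]\oplus\fr r_2
\end{equation}
of $\fr r$ \emph{consists of operators of order zero}. Any simple factor of $\fr r$ which fails to commute with $F$ is contained in $\fr i$.

\subsection{Four supercharges}\label{sec:four}

For $n=2$ the algebra can be found directly. By the Jacobi identity $[\{Q_i,S_j^\dagger\},Q_l]$ is antisymmetric in $i$ and $l$, so it equals $\epsilon_{il}z_{jp}Q_p$ for some matrix $z$. As $T_{ij}$ preserves the relation $\{Q_l,Q_p^\dagger\}=2\delta_{lp}H$, we have $\epsilon_{il}z_{jp}=\epsilon_{jp}\bar z_{il}$. Hence $z=2\alpha\epsilon$ for a real number $\alpha$, and
\begin{equation}\label{eq:alpha}
[T_{ij},Q_l]=\delta_{ij}Q_l+2\alpha\,(\delta_{ij}Q_l-\delta_{jl}Q_i).
\end{equation}
Put $J=J_{12}$, $Y=\frac12(T_{11}+T_{22})$ and $t_{ij}=T_{ij}-\delta_{ij}Y$. The Jacobi identity for $Q_1^\dagger,S_2^\dagger,Q_l$ gives
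\begin{equation}\label{eq:JQ}
[J^\dagger,Q_1]=-2(1+\alpha)Q_2^\dagger,\qquad [J^\dagger,Q_2]=2(1+\alpha)Q_1^\dagger .
\end{equation}
From (\ref{eq:TJ})--(\ref{eq:JQ}) we obtain $[Y,t_{ij}]=[J,t_{ij}]=0$ and
\begin{equation}\label{eq:Rsym}
\begin{gathered}
{}[J,J^\dagger]=4(1+\alpha)Y,\qquad [Y,J]=2(1+\alpha)J,\\
[t_{ij},t_{lp}]=-2\alpha\,(\delta_{jl}t_{ip}-\delta_{ip}t_{lj}).
\end{gathered}
\end{equation}

For $\alpha\ne0,-1$ these relations define $D(2,1;\alpha)$ in the convention of \cite{FI}. Its three factors $\fr{so}(2,1)$, $\langle t_{ij}\rangle$ and $\langle J,J^\dagger,Y\rangle$ enter the odd brackets with weights $1$, $\alpha$ and $-1-\alpha$. The abstract algebra is unchanged by $\alpha\mapsto-1-\alpha$, but our $\alpha$ is always the weight of the $\fr{su}(2)$ which commutes with $F$. The values $\alpha=1,-2$ give $\fr{osp}(4^*|2)$, in which the $\fr{su}(2)$ of weight $1$ joins $\fr{so}(2,1)$ to form $\fr{so}^*(4)$. For $\alpha=0$ the $t_{ij}$ are central and for $\alpha=-1$ the operators $J,J^\dagger,Y$ are central. In both cases the algebra is $\fr{su}(1,1|2)$. Notice that $Y\in\fr i$ unless $\alpha=-1$.

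\section{Classification}\label{sec:class}

In sections \ref{sec:functions}--\ref{sec:more} we take a graded structure with $H=\frac12\Delta$ and prove (I). We use the metric to identify vectors with 1-forms.

\subsection{Conformal invariance and the action on functions}\label{sec:functions}

Let $x=\nabla K$, so that $D=\nabla_x+\frac12\operatorname{div}x$. As in \cite{MS,Singleton}, the principal symbol of $[D,H]=-2H$ gives $\nabla\nabla K=g$, and $[D,K]=2K$ gives $|x|^2=2K$. Thus $M$ is a cone, with
\begin{equation}
\nabla_\xi x=\xi,\qquad D=\nabla_x+\tfrac m2 .
\end{equation}
In particular the curvature tensor annihilates $x$.

Conversely, $d$ generates a graded $\fr{su}(1,1|1)$ on any cone. If $I$ is a parallel orthogonal complex structure, then $\nabla x=1$ implies that $x$ is holomorphic and that $K$ is a K\"ahler potential (compare \cite{GR,DZ}). These are the hypotheses of \cite{Singleton}, whose constructions therefore give a graded $\fr{su}(1,1|2)$ on every K\"ahler cone and a graded $\fr{osp}(4^*|4)$ on every hyper-K\"ahler cone.

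Return to a general graded structure. On a function $y$ we have $S_iy=ys_i$, where $s_i=S_i1$ is a complex 1-form. The relation $Q_i=-[H,S_i]$ then reads
\[
Q_iy=A_i\nabla y-\tfrac12y\,\Delta s_i,\qquad A_i\xi:=\nabla_\xi s_i .
\]
Since $Q_j^\dagger Q_i=\delta_{ij}\Delta$ on functions, the endomorphisms $A_i$ of $TM\otimes\C$ satisfy
\begin{equation}\label{eq:B}
A_j^\dagger A_i=\delta_{ij}+B_{ij},\qquad B_{ij}^T=-B_{ij}.
\end{equation}
In particular $|\nabla s_i|^2=m$ is constant. In appendix \ref{app:parallel} we show that this fact and $[\Delta,Q_i]=0$ imply
\begin{equation}\label{eq:parallel}
\nabla A_i=0,\qquad \Delta s_i=0 .
\end{equation}
Hence $Q_iy=A_i\nabla y$, and $s_i=[Q_i,K]1=A_ix$. On functions $\{Q_i,S_j^\dagger\}=S_j^\dagger Q_i$, so
\begin{equation}\label{eq:Tfunctions}
T_{ij}\,y=x^TB_{ij}\nabla y-\tfrac m2\delta_{ij}\,y .
\end{equation}

For parallel antisymmetric $B$, the vector field $v_B=x^TB\nabla$ determines $B$, and $[v_B,v_{B'}]=v_{[B,B']}$. Therefore
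\[
\pi(T_{ij})=B_{ij}
\]
defines a representation of $\fr r_0$ by parallel antisymmetric endomorphisms of $TM\otimes\C$. It respects adjoints and vanishes on $\fr i\cap\fr r_0$. It sends self-adjoint operators to Hermitian, purely imaginary matrices, whose spectra are symmetric about zero.

Let $V$ be a complexified tangent space, and consider the map $\C^n\otimes V\to V$ which sends $(\xi_1,\dots,\xi_n)$ to $\sum_iA_i\xi_i$. If $E_{ji}$ are the matrix units, its Gram matrix is
\begin{equation}\label{eq:G}
G=1+\sum_{i,j}E_{ji}\otimes B_{ij},\qquad G\ge0,\qquad \operatorname{rank}G\le m .
\end{equation}
We will also use a simple special case of the rank bound. The spectrum of $B_{ii}$ is symmetric, so $A_i^\dagger A_i=1+B_{ii}$ has rank at least $m/2$. If $B_{ij}=0$ with $i\neq j$, then $A_i$ and $A_j$ have orthogonal images. Consequently
\begin{equation}\label{eq:two}
\text{there are no three distinct indices with }B_{ij}=B_{jl}=B_{il}=0 .
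\end{equation}

When $n=2$, (\ref{eq:G}) says that $\dim\ker G\ge m$. If moreover $\alpha\ne0$, the matrices $L_{ij}=-\pi(t_{ij})/2\alpha$ represent $\fr{su}(2)$, with $L_{11}=-L_{22}=L_3$, $L_{12}=L_+$ and $L_{21}=L_-$. The sum $\sum E_{ji}\otimes L_{ij}$ is the usual spin-orbit coupling. On an irreducible summand of $V$ of spin $k/2$, on which $\pi(Y)=\eta$, the eigenvalues of $G$ are therefore
\begin{equation}\label{eq:eigen}
1+\eta-\alpha k\quad(\text{multiplicity }k+2),\qquad
1+\eta+\alpha(k+2)\quad(\text{multiplicity }k).
\end{equation}

\subsection{The K\"ahler case: $\fr{su}(1,1|2)$}\label{sec:kahler}

Suppose first that $\alpha=0$. Then $\pi(Y)=0$ and the $\pi(t_{ij})$ commute with each other. We can write $G=1+\sum_a\sigma_a\otimes Z_a$, where $\sigma_a$ are the Pauli matrices and $Z_a$ are commuting, parallel, Hermitian and imaginary. On a joint eigenspace of the $Z_a$ with eigenvalue $z\in\R^3$, the eigenvalues of $G$ are $1\pm|z|$. The bound $\dim\ker G\ge m$ forces $|z|=1$ on every eigenspace. A generic real combination $Z$ of the $Z_a$ is then invertible, and $I=iZ|Z|^{-1}$ is a parallel orthogonal complex structure.

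Suppose next that $\alpha=-1$. Complex conjugation of $V$ preserves the spin and reverses $\eta$. If some $k>0$ occurred, it would occur with $\eta\le0$, and the second eigenvalue in (\ref{eq:eigen}) would be negative. Hence
\begin{equation}\label{eq:minusone}
\pi(t_{ij})=0\qquad\text{when }\alpha=-1 .
\end{equation}
Now $G$ consists of two copies of $1+\pi(Y)$, so the $-1$ eigenspace of $\pi(Y)$ has dimension at least $m/2$. By symmetry of the spectrum $\pi(Y)^2=1$, and $I=i\pi(Y)$ is a parallel orthogonal complex structure.

Thus a graded $\fr{su}(1,1|2)$ exists precisely on K\"ahler cones.

\subsection{The exceptional case: $D(2,1;\alpha)$}\label{sec:exceptional}

Let $\alpha\neq0,-1$, so that $\eta=0$. We use the de Rham decomposition of a tangent space,
\[
T_pM=V_0\oplus V_1\oplus\dots\oplus V_s .
\]
The restricted holonomy group fixes $V_0$, and is a product of groups each of which acts irreducibly on one $V_a$ with $a\ge1$ and trivially on the others (\cite{KN}, Theorem IV.5.4, applied to the universal cover). Parallel endomorphisms commute with the holonomy, so $A_i$ and $L_{ij}$ preserve each $V_a\otimes\C$. The rank bound therefore holds on each summand separately: the kernel of $G$ in $\C^2\otimes V_a$ has dimension at least $\dim V_a$.

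By (\ref{eq:eigen}), a representation of spin $k/2$ has dimension $k+1$ but contributes at most $k$ to the kernel unless $\alpha k=1$. Each nonzero $V_a$ must then contain a representation with $\alpha k=1$. In particular
\begin{equation}\label{eq:quant}
\alpha=1/k\quad\text{for a positive integer }k .
\end{equation}

On a curved summand $V_a$, $a\geq1$, we can apply Schur's lemma as in \cite{AGF}. The commutant of the holonomy is $\R$, $\C$ or $\mathbb H$, and contains a nontrivial image of $\fr{su}(2)$. So it is $\mathbb H$, the summand has pure spin $\frac12$, and $k=1$.

It remains to exclude other spins in $V_0$. Extend $e\in V_0\otimes\C$ to a local parallel vector field, and let $y=x^Te$. We claim that
\begin{equation}\label{eq:QQy}
Q_1Q_2\,y=0 .
\end{equation}
Regard $y$ as a multiplication operator. It satisfies $[D,y]=y$ and $[H,y]=-\nabla_e$, and $\nabla_e$ commutes with $H$ because $e$ is parallel. The operator $C=[Q_2,y]$ therefore obeys
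\[
[K,C]=0,\qquad [D,C]=0,\qquad \ad_H^2C=0 .
\]
Applying $\ad_K$ to the last equation gives $-2[H,C]=0$. Next, $J$ has order zero, so $\{C,S_1\}=[\{Q_2,S_1\},y]=0$. Commuting this with $H$ yields $\{C,Q_1\}=0$. Acting on the function $1$, which is killed by each $Q_i$, we obtain (\ref{eq:QQy}).

Write $M_{ij}=\{Q_i,S_j^\dagger\}$. By (\ref{eq:alpha}) we have $[M_{11},Q_2]=2\alpha Q_2$, so (\ref{eq:QQy}) implies
\[
0=S_2^\dagger S_1^\dagger Q_1Q_2\,y=\big(M_{22}(M_{11}+2\alpha)-M_{12}M_{21}\big)\,y .
\]
By (\ref{eq:Tfunctions}), $M_{ij}$ acts on $y=x^Te$ by applying $\delta_{ij}-2\alpha L_{ij}$ to $e$. If $e\neq0$ has spin $k'/2$, we find
\begin{align*}
0&=\big((1+2\alpha L_3)(1+2\alpha-2\alpha L_3)-4\alpha^2L_+L_-\big)e\\
&=(1-\alpha k')\big(1+\alpha(k'+2)\big)\,e .
\end{align*}
Since $\alpha>0$, this gives $k'=k$.

We have shown that the whole tangent bundle has pure spin $k/2$. For $k=1$ the generators of $\fr{su}(2)$, suitably normalised, are three parallel complex structures obeying the quaternion relations, so $M$ is hyper-K\"ahler. For $k\ge2$ there are no curved summands, so $M$ is flat.

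These conditions are also sufficient. On a hyper-K\"ahler cone, take the graded $\fr{osp}(4^*|4)$ and a Cartan subalgebra of its R-symmetry containing $F_0$. This splits the supercharges $\mathbb H^2$ into two quaternionic lines, each of which generates a graded $\fr{osp}(4^*|2)$. For flat cones we give a construction for every $k$ in appendix \ref{app:D21}.

Thus a graded $D(2,1;\alpha)$ exists if and only if $\alpha=1/k$, up to $\alpha\mapsto-1-\alpha$, and $M$ is a cone with a parallel orthogonal action of $\fr{su}(2)$ of pure spin $k/2$. Such a cone is hyper-K\"ahler for $k=1$ and flat for $k\ge2$.

\subsection{More than four supercharges: $\fr{osp}(4^*|4)$}\label{sec:more}

For $n\ge3$ we go through the list (\ref{eq:list}). Choose a Cartan subalgebra of the R-symmetry containing $F_0$, and take the $Q_i$ to be weight vectors.

For $\fr{osp}(N|2)$ and $F(4)$, the algebra $\fr r$ is simple and does not commute with $F$. Hence $\fr r=\fr i$ and $\pi=0$, contradicting (\ref{eq:two}).

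For $\fr{su}(1,1|n)$, we claim that $\pi$ vanishes on the degree zero part of $\fr{su}(n)$. If $F_0$ is not central in $\fr r$, this holds because $\fr{su}(n)\subset\fr i$. If $F_0$ is central, then $\fr r=\fr r_0$. The supercharges $Q_1,Q_2$ and their adjoints generate a graded $\fr{su}(1,1|2)$ with $J=0$, so $\alpha=-1$ by (\ref{eq:JQ}). By (\ref{eq:minusone}), $\pi$ vanishes on an $\fr{su}(2)$ subalgebra, and hence on all of the simple algebra $\fr{su}(n)$. This proves the claim. For $i\ne j$ the operator $T_{ij}$ has nonzero weight, so it lies in the complexification of $\fr{su}(n)$. Thus $B_{ij}=0$, which again contradicts (\ref{eq:two}).

For $\fr{osp}(4^*|2p)$, the Cartan subalgebra splits $\mathbb H^p$ into $p$ quaternionic lines. Each generates a graded $\fr{osp}(4^*|2)$, whose parameter is $1$ or $-2$. Section \ref{sec:exceptional} shows that it is $1$ and that $M$ is hyper-K\"ahler. The factor $\fr{usp}(2)$, which has weight $-2$, is therefore the one containing $J$. So $\fr{usp}(2p)$ does not commute with $F$, and lies in $\fr i$. If $Q_i$ and $Q_j$ belong to different lines, then $T_{ij}$ has nonzero weight under $\fr{usp}(2p)$ and hence lies in $\fr i$. Thus $B_{ij}=0$, and choosing one supercharge from each line we get $p=2$ from (\ref{eq:two}).

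The only graded algebra with more than four supercharges is therefore $\fr{osp}(4^*|4)$, and it exists precisely on hyper-K\"ahler cones. This completes the proof of (I).

\subsection{Algebras containing the exterior derivative}\label{sec:d}

We now let $H$ be any operator with the principal symbol of $\frac12\Delta$, which allows for potentials and torsion. We do not assume a grading. Suppose instead that $\cQ$ contains $Q_1=d+\Phi$, with $\Phi$ of order zero.

Both $Q_1^2$ and $\{Q_1,Q_1^\dagger\}$ are multiples of $H$, and comparing symbols gives $Q_1^2=0$ and $\{Q_1,Q_1^\dagger\}=2H$. We have $S_1=dK\wedge$ and $S_1^\dagger=i_x$. By Cartan's formula, $\{Q_1,S_1^\dagger\}$ has the same first order part $\nabla_x$ as $D$. The self-adjoint operator
\[
T_{11}=\{Q_1,S_1^\dagger\}-D\in\fr r
\]
therefore has order zero. Since $Q_1^2=0$, it satisfies $[T_{11},Q_1]=Q_1$. The symbol of this relation and its adjoint are
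\[
[T_{11},\xi\wedge]=\xi\wedge,\qquad [T_{11},i_\xi]=-i_\xi .
\]
So $T_{11}-F$ commutes with all fermion creation and annihilation operators, and is a function $h$. The relation $[T_{11},Q_1]=Q_1$ becomes $[F,\Phi]-\Phi=dh\wedge$. Its left side has no component of degree one, so $h$ is constant and $\Phi$ has degree one. Thus
\begin{equation}\label{eq:TF}
T_{11}=F+\text{constant}.
\end{equation}
In particular the structure is graded, and all of section \ref{sec:setup} applies with $Q_1$ as the first basis vector.

If $n=2$, then (\ref{eq:alpha}) gives $[T_{11},Q_2]=(1+2\alpha)Q_2$, whereas (\ref{eq:TF}) gives $[T_{11},Q_2]=Q_2$. Hence $\alpha=0$.

For general $n$ and $j\ge2$, the Jacobi identity for $Q_1^\dagger,S_1,Q_j$ gives $2Q_j=[J_{1j},Q_1^\dagger]$. The operator $J_{1j}$ has order zero and commutes with $Q_1$, hence with every $\xi\wedge$. It is therefore exterior multiplication by the 2-form $\omega_j=J_{1j}1$, and
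\begin{equation}\label{eq:Kid}
Q_j=\tfrac12\,[\omega_j\wedge,\,Q_1^\dagger].
\end{equation}
For $\Phi=0$ this has the form of the K\"ahler identities used in \cite{FKS,Singleton}, which is thus forced by the algebra.

Equation (\ref{eq:Kid}) shows that the $J_{1j}$ are linearly independent. On functions, the first order part of $T_{1j}$ is $y\mapsto\langle s_j,dy\rangle$, where the 1-forms $s_j=S_j1$ satisfy $\langle s_j,s_l\rangle=2K\delta_{jl}$. As $K$ is not identically zero, the $T_{1j}$ with $j\ge2$ are independent modulo operators of order zero. We obtain two bounds,
\begin{equation}\label{eq:bounds}
\dim\fr r_2\ge n-1,\qquad \dim(\fr r/\fr i)\ge n-1 .
\end{equation}

Let $n\geq3$. If the R-symmetry is simple then $\fr r/\fr i=0$, and if it is $\fr u(n)$ then $\fr r_2\neq0$ gives $\dim(\fr r/\fr i)\le1$. Both contradict (\ref{eq:bounds}). If it is $\fr{su}(2)\oplus\fr{usp}(2p)$, the second factor cannot commute with $F$, since then $\dim\fr r_2\le1$. It therefore lies in $\fr i$, and $2p-1\le\dim(\fr r/\fr i)\le3$.

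This leaves only $\fr{su}(1,1|1)$, $\fr{su}(1,1|2)$ and $\fr{osp}(4^*|4)$, and proves (II). In particular, no zeroth order deformation of $d$ is a supercharge of $D(2,1;\alpha)$ with $\alpha\ne0,-1$.

\subsection{Examples: free particles and instantons}\label{sec:examples}

The irreducible real representation of $\fr{su}(2)$ of spin $k/2$ has dimension $k+1$ for even $k$ and $2(k+1)$ for odd $k$. By (I), the forms on $\R^m$ carry a graded $D(2,1;1/k)$ with $H=\frac12\Delta$ exactly when this dimension divides $m$. For instance, the allowed values are $\alpha=\frac12$ on $\R^3$, $\alpha=1,\frac13$ on $\R^8$, and $\alpha=1,\frac12,\frac15$ on $\R^{12}$.

In the construction of appendix \ref{app:D21}, the supercharges involve $mk/(k+1)$ of the $m$ complex fermions and the rest are spectators. Without the spectators, the cases $k=1,2$ are the $(\mathbf4,\mathbf4,\mathbf0)$ and $(\mathbf3,\mathbf4,\mathbf1)$ models at the values of $\alpha$ where they become free \cite{FI}. For general $k$ the coordinates, momenta and fermions span a finite-dimensional module of $D(2,1;1/k)$. Such modules are known from \cite{Kac,VdJ}.

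Curved targets are much more rigid. The smooth part of the moduli space of Yang--Mills instantons on $\R^4$ is a hyper-K\"ahler cone \cite{Singleton}. Result (I) shows that its $\fr{osp}(4^*|4)$ cannot be enlarged by further supercharges of definite degree, whatever their dependence on the fermions. As soon as the metric is not flat, the only graded $D(2,1;\alpha)$ it carries is $\fr{osp}(4^*|2)$. Finally, a cone with holonomy $G_2$ or $Spin(7)$ is neither K\"ahler nor flat. Despite its parallel forms, its only graded superconformal algebra is $\fr{su}(1,1|1)$.

\appendix

\section{The symbol of a supercharge on functions}\label{app:parallel}

Let $s$ be a complex 1-form on a cone, with $|\nabla s|$ constant. Suppose that
\[
Py=\nabla_{\nabla y}s-\tfrac12\,y\,\Delta s
\]
satisfies $\Delta P=P\Delta$ on functions. We prove that $\nabla\nabla s=0$ and $\Delta s=0$, which is (\ref{eq:parallel}).

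We work in an orthonormal frame, with $[\nabla_\lambda,\nabla_\mu]v_\rho=R_{\lambda\mu\rho\sigma}v_\sigma$ and $\Ric_{\mu\sigma}=R_{\lambda\mu\lambda\sigma}$. Define
\begin{gather*}
a_{\mu\rho}=\nabla_\mu s_\rho,\qquad f_{\lambda\mu\rho}=\nabla_\lambda a_{\mu\rho},\qquad u_{\mu\rho}=\nabla_\lambda f_{\lambda\mu\rho},\\
w=\Ric s,\qquad (\mathring Ra)_{\lambda\rho}=R_{\lambda\mu\rho\sigma}a_{\mu\sigma},
\end{gather*}
and treat tensors with two indices as matrices.

On 1-forms $\Delta=\nabla^\dagger\nabla+\Ric$, and in particular $\nabla^\dagger\nabla dy=d\Delta y-\Ric dy$. The second order term of $(\Delta P-P\Delta)y$ is then $-2f_{\lambda\mu\rho}\nabla_\lambda\nabla_\mu y$. Its vanishing says that $f$ is antisymmetric in its first two indices, so
\begin{equation}\label{eq:f}
f_{\lambda\mu\rho}=\tfrac12R_{\lambda\mu\rho\sigma}s_\sigma,\qquad \nabla^\dagger\nabla s=0,\qquad \Delta s=w .
\end{equation}
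The vanishing of the first order term gives
\begin{equation}\label{eq:u}
u=a\Ric-\Ric a+\nabla w .
\end{equation}
We also have the Ricci identity
\begin{equation}\label{eq:ricci}
\nabla_\kappa f_{\lambda\mu\rho}-\nabla_\lambda f_{\kappa\mu\rho}
=R_{\kappa\lambda\mu\sigma}a_{\sigma\rho}+R_{\kappa\lambda\rho\sigma}a_{\mu\sigma}.
\end{equation}

Contracting $\kappa$ with $\mu$ in (\ref{eq:ricci}) gives $u=\mathring Ra-\Ric a$. Comparing with (\ref{eq:u}),
\[
\mathring Ra=a\Ric+\nabla w .
\]
Contract the second index with $x$. The curvature terms drop out, while $w_\rho x_\rho=0$ gives $x_\rho\nabla_\lambda w_\rho=-w_\lambda$. Hence $w=0$, which proves $\Delta s=0$. We are left with $\mathring Ra=a\Ric$ and $u=[a,\Ric]$.

Now contract $\kappa$ with $\rho$ in (\ref{eq:ricci}). Since $f_{\rho\mu\rho}=\frac12w_\mu=0$, we get
\[
\nabla_\rho f_{\lambda\mu\rho}=(a\Ric-\mathring Ra)_{\mu\lambda}=0 .
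\]
By (\ref{eq:f}) and the first Bianchi identity, $f_{\lambda\mu\rho}+f_{\mu\rho\lambda}+f_{\rho\lambda\mu}=0$. Applying $\nabla_\lambda$ gives $u_{\mu\rho}=u_{\rho\mu}$.

Split $a=a_++a_-$ into symmetric and antisymmetric parts. The antisymmetric part of $u$ is $[a_+,\Ric]$, so this vanishes and $u=[a_-,\Ric]$. As $\Ric$ is real, it also commutes with $\bar a_+$. Therefore
\[
\bar a_{\mu\rho}u_{\mu\rho}=\tr\big(\bar a_+[a_-,\Ric]\big)=\tr\big(a_-[\Ric,\bar a_+]\big)=0 .
\]
Finally $|a|^2$ is constant, so the Bochner formula reads
\[
0=\tfrac12\nabla_\lambda\nabla_\lambda|a|^2=|f|^2+\operatorname{Re}(\bar a_{\mu\rho}u_{\mu\rho})=|f|^2 .
\]
Hence $\nabla\nabla s=0$.

\section{$D(2,1;1/k)$}\label{app:D21}

Let $M$ be a flat cone with a parallel orthogonal action of $\fr{su}(2)$ of pure spin $k/2$, where $k\geq1$. Let $\mathcal P_k$ be the space of homogeneous polynomials of degree $k$ in $z_1,z_2$, with the inner product for which $z_i$ is adjoint to $\partial/\partial z_i$. There is a parallel unitary identification $TM\otimes\C=U\otimes\mathcal P_k$, for some Hermitian bundle $U$, under which
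\[
L_{ij}=z_i\frac{\partial}{\partial z_j}-\frac k2\,\delta_{ij}.
\]
These matrices are antisymmetric, being complex combinations of real skew endomorphisms.

Set $b_1=\partial/\partial z_2$ and $b_2=-\partial/\partial z_1$. Fix an isometric embedding $\iota:\mathcal P_{k-1}\to\mathcal P_k$ and define the parallel endomorphisms
\[
A_i=\sqrt{2/k}\;\,1_U\otimes\iota\,b_i .
\]
The oscillator relations $[b_i,b_j^\dagger]=\delta_{ij}$ and $[b_i,b_j]=0$ give
\begin{align}
A_j^\dagger A_i&=\delta_{ij}-\tfrac2kL_{ij},\label{eq:AA}\\
A_iA_j^\dagger A_l-A_lA_j^\dagger A_i&=\tfrac2k\,(\delta_{ij}A_l-\delta_{jl}A_i).\label{eq:AAA}
\end{align}

The components $x_\mu$ of $x$ in a local parallel orthonormal frame $e_\mu$ are Cartesian coordinates. Put $\chi_i^\mu=(A_ie_\mu)\wedge$, so that $\{\chi_j^{\nu\dagger},\chi_i^\mu\}=(A_j^\dagger A_i)_{\nu\mu}$. The generators, which do not depend on the frame, are
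\begin{gather*}
H=-\tfrac12\partial_\mu\partial_\mu,\qquad K=\tfrac12x_\mu x_\mu,\qquad D=x_\mu\partial_\mu+\tfrac m2,\\
Q_i=\chi_i^\mu\partial_\mu,\qquad S_i=\chi_i^\mu x_\mu,\qquad J=\chi_1^\mu\chi_2^\mu,\\
T_{ij}=-\tfrac2k\,x^TL_{ij}\partial+\chi_i^\mu\chi_j^{\mu\dagger}-\tfrac m2\delta_{ij},
\end{gather*}
together with their adjoints.

The relations involving $D$ in (\ref{eq:axioms}) hold by homogeneity, and $\{Q_i,Q_j\}=0$. Equation (\ref{eq:AA}) and the antisymmetry of $L_{ij}$ give $\{Q_i,Q_j^\dagger\}=2\delta_{ij}H$ and (\ref{eq:TJ}). To check closure, write $Q[A]=\sum_\mu(Ae_\mu)\wedge\partial_\mu$. Then
\[
\{Q_i,S_j^\dagger\}=x^TA_j^\dagger A_i\,\partial+\chi_i^\mu\chi_j^{\mu\dagger},
\]
and the commutators of these two terms with $Q_l$ are $-Q[A_lA_j^\dagger A_i]$ and $Q[A_iA_j^\dagger A_l]$ respectively. By (\ref{eq:AAA}),
\[
[T_{ij},Q_l]=\delta_{ij}Q_l+\tfrac2k\,(\delta_{ij}Q_l-\delta_{jl}Q_i),
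\]
which is (\ref{eq:alpha}) with $\alpha=1/k$. Since $J$ and $Q_l$ contain only creation operators, $[J,Q_l]=0$. The Jacobi identity now gives (\ref{eq:JQ}), and the remaining commutators of $\fr r$ with $\cQ$ are adjoints of these. All of (\ref{eq:axioms}) therefore holds, and the algebra is a graded $D(2,1;1/k)$.

\end{document}
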